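\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\lpi}{\Lambda_\pi}
\newcommand{\dcy}{G^{(3)} \to G^{(1)} G^{(1)}}

\begin{document}

\centerline{\Large\bf Kaluza-Klein Graviton Decays in Gauss-Bonnet Gravity}
\vspace{12pt}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{12pt}

\begin{abstract}
Decays of one Kaluza-Klein (KK) graviton into two others measure the cubic vertex of 5-d gravity. Their rates are known for two-derivative gravity, where they vanish as the fifth power of the daughter momentum $q$. We obtain all the tree-level helicity amplitudes in the presence of a Gauss-Bonnet term, for any warp factor and to all orders in its coefficient, which may depend on bulk scalars. The Gauss-Bonnet term produces an S-wave, and we give a warped model in which the width provably vanishes as $q$ instead of $q^5$. In the Randall-Sundrum model all the new couplings reduce in closed form to the overlap integral of the Einstein theory. With the standard KK spectrum, the ratio of the $\dcy$ width to the Standard Model width is $1.75\times10^{-3}\,(1+2.08\,\xi+1705\,\xi^2)$, where $\xi$ is the Gauss-Bonnet coefficient in units of the AdS radius. The small linear term results from a cancellation among helicity channels, and the angular distribution is more sensitive to small $\xi$. Unlike the KK masses and matter couplings, these decays distinguish a bulk Gauss-Bonnet term from a brane curvature term.
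\end{abstract}

\section{Introduction}

In the Randall-Sundrum (RS) model \cite{rs}, the weak scale arises from the redshift across a slice of AdS$_5$ with curvature scale $k$. Observers on the infrared wall, where the Standard Model (SM) resides, see a tower of Kaluza-Klein (KK) gravitons $G^{(n)}$ whose couplings to matter are set by a scale $\lpi$ in the TeV range \cite{DHR}. The masses and matter couplings of these states test the quadratic part of the gravitational action. The cubic part is tested by their decays into one another.

Davoudiasl and Rizzo \cite{DR} proposed studying $\dcy$ at a lepton collider producing $\sim10^7$ resonances. They reported a branching fraction of about $15\%$, and argued by power counting that the decay is sensitive to the Gauss-Bonnet (GB) term. The two-derivative problem has since been solved. De Giorgi and Vogl \cite{dGV} gave the RS widths in closed form. Lee, Randall and Riojas \cite{LRR} and Langhoff \cite{L} showed that the same formula holds in any warped background of Einstein gravity coupled to scalars. The S-wave amplitude cancels, so that the width is proportional to $q^5$, where $q$ is the daughter momentum. The formula gives a much smaller rate for $\dcy$ than that of Ref.~\cite{DR}.

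Less is known beyond two derivatives. Higher derivative operators are said in Ref.~\cite{LRR} to be too weak to speed up KK cascades, while they are invoked for that purpose in Ref.~\cite{cusp}. Rizzo \cite{R} computed the effect of the GB term on the RS masses and matter couplings, and noted that it has the same form as that of a brane curvature term \cite{bkt}. Those observables therefore cannot separate the two operators. To our knowledge, the GB amplitudes for decays within a warped tower have not been computed.

In this paper we compute them. In section 2 we derive the on-shell vertex for any warp factor, without expanding in the GB coefficient. Section 3 gives the helicity amplitudes, the width and its threshold behavior. In section 4 we reduce the RS couplings to a single integral, give an explicit violation of the $q^5$ law, and work out $\dcy$. Section 5 contains our conclusions.

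\section{Graviton Self-Interactions with a Gauss-Bonnet Term}

We use the mostly plus signature and work on an interval $y_-\le y\le y_+$. The action is
\begin{align}
S=\frac{M_5^3}{2}\Big\{&\int d^5x\sqrt{-G}\,\big[F R_5+\alpha\,{\cal L}_{GB}+{\cal L}_\phi\big]\nonumber\\
&+\sum_\pm\int_{y_\pm}d^4x\sqrt{-g}\,\big[r_\pm R-\lambda_\pm\pm(2Fe_1+\alpha Q)\big]\Big\},
\label{S}
\end{align}
where ${\cal L}_{GB}=R_5^2-4R_{MN}R^{MN}+R_{MNPQ}R^{MNPQ}$ and ${\cal L}_\phi$ is a two-derivative Lagrangian for any bulk scalars. The coefficients $F$, $\alpha$, $r_\pm$ and $\lambda_\pm$ may depend on these scalars.

For $ds^2=g_{\mu\nu}dx^\mu dx^\nu+dy^2$, let $R$ and ${\cal E}_{\mu\nu}$ be the Ricci scalar and Einstein tensor of $g_{\mu\nu}$. Let $e_n$ be the elementary symmetric polynomials in the eigenvalues of $K=\frac12g^{-1}g'$, where a prime denotes $\partial_y$. The Myers boundary term \cite{M}, which makes the variational problem well posed, is then $Q=-8(e_3+{\cal E}\cdot K)$.

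We take any solution with $g_{\mu\nu}=a^2(y)\eta_{\mu\nu}$ and scalars depending only on $y$, and define
\begin{equation}
H=a'/a,\qquad \omega=\alpha H+\alpha' .
\end{equation}
A tree-level three-point amplitude is the cubic action evaluated on solutions of the linearized equations. By 4-d Lorentz invariance, spin-2 solutions contain no fluctuation of the scalars, of $G_{My}$, or of the wall positions. We therefore need only a transverse traceless perturbation of $g_{\mu\nu}$.

We use the known first-order form of the Lovelock action \cite{TZ}. Up to 4-d total derivatives, which include the GB density of the slices,
\begin{align}
\sqrt{-g}\,R_5&=\sqrt{-g}\,(R+2e_2)-(2\sqrt{-g}\,e_1)',\nonumber\\
\sqrt{-g}\,{\cal L}_{GB}&=\sqrt{-g}\,\big([K,K,R]-8e_4\big)-(\sqrt{-g}\,Q)',
\end{align}
where $[A,B,R]\equiv\delta^{\mu_1\mu_2\mu_3\mu_4}_{\nu_1\nu_2\nu_3\nu_4}A^{\nu_1}_{\mu_1}B^{\nu_2}_{\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4}$ and the generalized delta is the determinant of ordinary ones. Integration by parts in $y$ cancels the last boundary term of Eq.~(\ref{S}). The gravitational bulk Lagrangian becomes
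\begin{equation}
\sqrt{-g}\,\Big\{F(R+2e_2)+2F'e_1+\alpha\big([K,K,R]-8e_4\big)+\alpha'Q\Big\}.
\label{first}
\end{equation}

As in Refs.~\cite{Mal,L}, we use the exponential parametrization $g=a^2\gamma$, $\gamma=\eta\,e^h$. Since $\tr h=0$, we have $\sqrt{-g}=a^4$, so ${\cal L}_\phi$ and the tensions $\lambda_\pm$ do not contribute to the vertex. Also $K=H+\sigma$, with $\sigma=\frac12h'+\frac14[h',h]+\ldots$ traceless. Up to terms of order $h^4$, this gives $\tr\sigma^2=\frac14\tr h'^2$, $\tr\sigma^3=\frac18\tr h'^3$, and
\begin{gather}
e_1=4H,\qquad e_2=6H^2-\tfrac12\tr\sigma^2,\qquad e_3=4H^3-H\tr\sigma^2+\tfrac13\tr\sigma^3,\nonumber\\
e_4=H^4-\tfrac12H^2\tr\sigma^2+\tfrac13H\tr\sigma^3,\qquad {\cal E}\cdot K=-HR+{\cal E}\cdot\sigma,\\
[K,K,R]=4H^2R-8H\,{\cal E}\cdot\sigma+[\sigma,\sigma,R].\nonumber
\end{gather}

From here on, curvatures refer to $\gamma$. The terms of Eq.~(\ref{first}) containing $R$ or ${\cal E}$ are
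\begin{equation}
a^2(F+4\alpha H^2+8\alpha'H)R-8a^2\omega\,{\cal E}\cdot\sigma .
\end{equation}
Varying the 4-d Einstein action gives $\partial_y\int d^4x\,R=-2\int d^4x\,{\cal E}\cdot\sigma$, so the second term can be integrated by parts in $y$. Through cubic order, we obtain
\begin{align}
S=\frac{M_5^3}{2}\int d^4x\Big\{\int d\mu\,R+\int dy\Big(&-\frac P4\tr h'^2+\frac{\alpha a^2}{4}[h',h',R]\nonumber\\
&-\frac{a^4\omega}{3}\tr h'^3\Big)\Big\},
\label{S3}
\end{align}
where
\begin{align}
P&=a^4(F-4\alpha H^2-8\alpha'H),\nonumber\\
\int f\,d\mu&=\int dy\,a^2(F-4\alpha H^2-4\omega')f+\sum_\pm a^2(r_\pm\pm4\omega)f\Big|_{y_\pm}.
\label{mu}
\end{align}

We expand $h_{\mu\nu}=2M_5^{-3/2}\sum_n\psi_n(y)h^{(n)}_{\mu\nu}(x)$. The fields $h^{(n)}_{\mu\nu}$ are canonical, with masses $m_n$, if
\begin{equation}
\int dy\,P\,\psi_n'f'=m_n^2\int\psi_nf\,d\mu\quad\mbox{for all }f,\qquad\int\psi_n^2\,d\mu=1.
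\label{modes}
\end{equation}
We consider modes of real mass and positive norm. The coupling to matter on the wall at $y_+$ is $M_5^{-3/2}\psi_n(y_+)$.

Now take three modes, labeled $i=1,2,3$, with incoming momenta $p_i$ and polarizations $\epsilon_i^\mu\epsilon_i^\nu$, where $\epsilon_i^2=\epsilon_i\cdot p_i=0$. Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. Define
\begin{equation}
Y_i=(\epsilon_i\cdot p_j)(\epsilon_j\cdot\epsilon_l),\qquad Y=\sum_iY_i,\qquad
T=(\epsilon_1\cdot\epsilon_2)(\epsilon_2\cdot\epsilon_3)(\epsilon_3\cdot\epsilon_1).
\end{equation}

There are three cubic terms in Eq.~(\ref{S3}). For the first, $\det\gamma=-1$ implies that $R$ equals $\frac14\gamma^{\mu\nu}\partial_\mu\gamma^{\rho\tau}\partial_\nu\gamma_{\rho\tau}+\frac12\gamma_{\rho\tau}\partial_\mu\gamma^{\nu\rho}\partial_\nu\gamma^{\mu\tau}$ up to a divergence. Using transversality, its cubic part is
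\begin{equation}
\tfrac14h^{\mu\nu}\partial_\mu h^{\rho\tau}\partial_\nu h_{\rho\tau}+\tfrac12h_{\rho\tau}\partial_\mu h^{\nu\rho}\partial_\nu h^{\mu\tau}
\ \to\ \tfrac12\sum_iY_i^2+\sum_iY_jY_l=\tfrac12Y^2 .
\end{equation}
In the second, the Riemann tensor may be replaced by $-2\partial^{\nu_3}\partial_{\mu_3}h^{\nu_4}_{\mu_4}$. If it carries leg $i$, each of the two assignments of the other legs gives twice the Gram determinant
\begin{equation}
{\rm Gram}(\epsilon_1,\epsilon_2,\epsilon_3,p_i)=(Y-Y_i)^2-2m_i^2T .
\end{equation}
In the third, $\tr h'^3$ gives $6T\psi_1'\psi_2'\psi_3'$.

Adding these, the amplitude is $2M_5^{-3/2}{\cal A}$, with
\begin{equation}
\boxed{\ {\cal A}=g\,Y^2+2\sum_ib_i\,(Y-Y_i)^2-4s\,T\ }
\label{A}
\end{equation}
and
\begin{gather}
g=\int\psi_1\psi_2\psi_3\,d\mu,\qquad b_i=\int dy\,\alpha a^2\,\psi_i\psi_j'\psi_l',\nonumber\\
s=\sum_im_i^2b_i+\int dy\,a^4\omega\,\psi_1'\psi_2'\psi_3' .
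\label{gbs}
\end{gather}
No expansion in $\alpha$ has been made. The term $gY^2$ has the known Einstein form \cite{L}. The structure $[h',h',R]$ is a version, for unequal masses, of the pseudo-linear vertex of massive gravity \cite{H}. Its relation to a discretized GB term was studied in Ref.~\cite{dRMT}.

\section{Decay Widths and Threshold Behavior}

Let particle 3 decay into massive particles 1 and 2. Let $S_1,S_2,S_3$ be the elementary symmetric polynomials in the $m_i^2$, and set
\begin{equation}
w_i=\tfrac12(m_i^2-m_j^2-m_l^2),\qquad\Delta^2=w_i^2-m_j^2m_l^2=\tfrac12\sum_im_i^2w_i=m_3^2q^2 .
\end{equation}

The three momenta span a Lorentzian 2-plane. Let $\tilde p_i$ be the dual of $p_i$ in this plane, and write $\epsilon_i=n_i+t_i\tilde p_i$ with $n_i$ orthogonal to the plane. With $N_i=n_j\cdot n_l$, we have $\epsilon_j\cdot\epsilon_l=N_i+w_it_jt_l$ and $\epsilon_i\cdot p_j=\Delta\,t_i$. Substituting into Eq.~(\ref{A}) and using $w_j+w_l=-m_i^2$ gives
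\begin{align}
{\cal A}={}&-4sN_1N_2N_3+Z\,t_1^2t_2^2t_3^2\nonumber\\
&+\sum_i\big(U_i\,t_i^2N_i^2+V_i\,t_jt_lN_jN_l+X_i\,t_i^2t_jt_lN_i\big),
\label{poly}
\end{align}
where
\begin{align}
U_i&=\Delta^2(g+2b_j+2b_l),\nonumber\\
V_i&=2\Delta^2(g+2b_i)-4s\,w_i,\nonumber\\
X_i&=-\Delta^2(gS_1+4m_j^2b_j+4m_l^2b_l)-4s\,w_jw_l,\label{UVXZ}\\
Z&=\Delta^2\Big(\tfrac14gS_1^2+2\sum_im_i^4b_i\Big)-4s\,w_1w_2w_3 .\nonumber
\end{align}

The amplitude is linear in each $\epsilon_i^\mu\epsilon_i^\nu$, which may therefore be replaced by a normalized helicity tensor. With $e_\pm$ the transverse circular polarization vectors, the replacements are
\begin{align*}
\mbox{helicity }\pm2:&\quad n^an^b\to e_\pm^ae_\pm^b,\\
\mbox{helicity }\pm1:&\quad t\,n^a\to e_\pm^a/(\sqrt2\,m),\\
\mbox{helicity }0:&\quad t^2\to2/(\sqrt6\,m^2),\quad n^an^b\to-\delta^{ab}/\sqrt6 ,
\end{align*}
with the other monomials set to zero in each case.

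Conservation of spin along the decay axis leaves 19 amplitudes. We label them by the absolute helicities of legs $(i,j,l)$. Up to phases, Eq.~(\ref{poly}) gives
\begin{gather}
A_i^{022}=\frac{2}{\sqrt6}\Big(\frac{U_i}{m_i^2}+2s\Big),\qquad
A_i^{211}=\frac{V_i}{2m_jm_l},\qquad
A_i^{011}=\frac{2X_i/m_i^2-V_i}{2\sqrt6\,m_jm_l},\nonumber\\
A^{000}=\frac{4}{6^{3/2}}\Big(2s+\sum_i\frac{U_i}{m_i^2}+\frac{2Z}{S_3}\Big).
\label{hel}
\end{gather}
Each amplitude except the last occurs twice, by parity. Averaging over the five parent states, we find
\begin{equation}
\Gamma=\frac{q}{10\pi(1+\delta)M_5^3m_3^2}\Big\{(A^{000})^2+2\sum_i\big[(A_i^{022})^2+(A_i^{211})^2+(A_i^{011})^2\big]\Big\},
\label{width}
\end{equation}
where $\delta=1$ for identical daughters and $\delta=0$ otherwise. As a check, for $b_i=s=0$ the sum in braces is
\begin{equation}
\frac{g^2\Delta^4}{54\,S_3^2}\big(S_1^4+22S_1^2S_2+76S_2^2+90S_1S_3\big),
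\end{equation}
which reproduces the width of Refs.~\cite{dGV,LRR,L}, including its normalization.

At threshold $\Delta=0$ and $(w_1,w_2,w_3)=(-m_2m_3,-m_1m_3,m_1m_2)$. Only $s$ survives, and the sum in braces is $16s^2(\frac16+1+\frac32+\frac14)$. Hence, if $s\ne0$ there,
\begin{equation}
\Gamma\to\frac{14\,s^2\,q}{3\pi(1+\delta)M_5^3m_3^2}\qquad(q\to0).
\label{swave}
\end{equation}

To see what generates $s$, set $F=1$, let a dot denote $\partial_z$ with $dz=dy/a$, and write $\Pi=\dot\psi_1\dot\psi_2\dot\psi_3$. The last term of Eq.~(\ref{gbs}) is $\int dz\,\Pi\,\partial_z(\alpha a)$. At lowest order $m^2\psi=-\ddot\psi-3(\dot a/a)\dot\psi$, so $\sum_im_i^2b_i=-\int dz\,\alpha(a\dot\Pi+9\dot a\Pi)$. Thus, to first order in $\alpha$,
\begin{equation}
s=\int dz\,(2a\dot\alpha-7\alpha\dot a)\,\Pi-\big[\alpha a\Pi\big]_{z_-}^{z_+}.
\label{s1}
\end{equation}
This vanishes for constant $\alpha$ on a flat interval with Neumann conditions. That is required, since the three 5-d momenta are then collinear.

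Equation~(\ref{s1}) also gives an order-of-magnitude estimate for heavy modes of comparable mass $m$ in a nearly flat dimension of length $L$. Without brane curvature terms, and with total relative variations of $a$ and $\alpha$ at most of order one, $|s|\lesssim|\alpha|m^3L^{-3/2}$. This is smaller than an unsuppressed S-wave, $m^2L^{-1/2}$, by a factor $|\alpha|m/L$. For $|\alpha|m^2\lesssim1$ we therefore do not expect the GB term to restore a fast cascade, in line with Ref.~\cite{LRR}.

We note that the GB term also opens a channel absent at tree level in Einstein gravity, namely emission of the massless graviton. If $\psi_1$ is the constant mode, then $g=0$ by orthogonality and $b_2=b_3=s=0$. What remains is ${\cal A}=2b_1(Y_2+Y_3)^2$, which is invariant under $\epsilon_1\to\epsilon_1+p_1$, as it must be. Keeping the amplitudes in which leg 1 has helicity $\pm2$, we get
\begin{equation}
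\Gamma=\frac{(m_3^2-m_2^2)^5\,(2m_3^4+3m_3^2m_2^2+2m_2^4)}{120\pi\,\overline M_P^{\,2}\,m_3^7\,m_2^4}\Big(\int dy\,\alpha a^2\psi_2'\psi_3'\Big)^2,
\end{equation}
where $\overline M_P^{\,2}=M_5^3\int d\mu$. In the RS model this channel is Planck suppressed.

\section{Decays in the Randall-Sundrum Model}

We now take $F=1$ and constant $\alpha$, with $4\alpha k^2<1$. The RS metric remains a solution \cite{KKL,R}. We write $a=1/(kz)$ with the SM wall at $z=1$, so that masses are in units of the warped-down curvature scale. As usual, we neglect corrections suppressed by the hierarchy and send the other wall to $z=0$. Define
\begin{equation}
\xi=\frac{\alpha k^2}{1-4\alpha k^2},\qquad\rho=\frac{k\,(r_+-4\alpha k)}{1-4\alpha k^2}.
\end{equation}

Up to a constant, $d\mu$ is $z^{-3}dz$ plus a point mass $\rho$ at $z=1$. The solutions of Eq.~(\ref{modes}) are proportional to $u=z^2J_2(mz)/J_2(m)$, and $v=\dot u$ satisfies
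\begin{equation}
\dot v=3v/z-m^2u,\qquad u(1)=1,\qquad v(1)=\rho\,m^2 .
\label{uv}
\end{equation}
The mass of $G^{(n)}$ is thus the $n^{th}$ positive root $x_n$ of $J_1(x)=\rho\,xJ_2(x)$. With the notation $\langle f\rangle_\nu=\int_0^1dz\,z^{-\nu}f$, Lommel's integral and first-order perturbation theory give
\begin{equation}
\langle u^2\rangle_3+\rho=\tfrac12(1-2\rho+\rho^2x_n^2),\qquad
\frac{d\ln x_n}{d\rho}=-\frac{1}{1-2\rho+\rho^2x_n^2}.
\label{norm}
\end{equation}

For $r_+=0$, the root equation and the norm agree with Ref.~\cite{R}, whose parameter is $\Omega=-\rho$. (For $\rho<0$ there is also a tachyon \cite{CD,R}, which moves off to infinite mass as $\rho\to0$.) Apart from overall scales, the masses and SM couplings depend only on $\rho$. At $\rho=0$ they take their standard RS values for every $\xi$.

The self-couplings do depend on $\xi$. Let
\begin{gather}
I=\rho+\langle u_1u_2u_3\rangle_3,\qquad\tilde I=\rho+\langle u_1u_2u_3\rangle_1,\nonumber\\
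B_i=\langle v_iu_ju_l\rangle_2,\qquad C_i=\langle u_iv_jv_l\rangle_1,\qquad D=\langle v_1v_2v_3\rangle_2 .
\end{gather}
Since the bulk mode equation is unchanged by $\alpha$, Eq.~(\ref{s1}) is exact here. We have
\begin{equation}
g:b_i:s\ =\ I:\xi C_i:\xi\,(7D-\rho^3S_3).
\label{ratio}
\end{equation}

All of these integrals can be expressed through $I$. The method is integration by parts, as in the reduction of triple-$K$ integrals in conformal field theory \cite{BMS}. Integrating the derivative of $z^{-3}v_iu_ju_l$ with Eq.~(\ref{uv}) gives $\langle u_jv_lv_i\rangle_3+\langle u_lv_iv_j\rangle_3=m_i^2I$, whence $\langle u_iv_jv_l\rangle_3=-w_iI$. The derivatives of $z^{-2}u_1u_2u_3$, $z^{-2}u_iv_jv_l$, $z^{-1}v_iu_ju_l$ and $z^{-1}v_1v_2v_3$ then give, respectively,
\begin{align}
B_1+B_2+B_3&=1+2I-2\rho,\nonumber\\
m_j^2B_l+m_l^2B_j&=D-4w_iI-\rho^2m_j^2m_l^2,\nonumber\\
C_j+C_l&=m_i^2\tilde I-2B_i,\\
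\textstyle\sum_im_i^2C_i&=8D-\rho^3S_3 .\nonumber
\end{align}
There are no contributions from $z=0$, where $u\sim z^4$. We solve the second line for $B_i$ and insert the result in the first. We then solve the third for $C_i$ and insert the result in the fourth. This yields
\begin{align}
B_i&=\frac{4w_jw_lI-w_iD}{m_j^2m_l^2}-\frac{\rho^2m_i^2}{2},\nonumber\\
2\Delta^2D&=8w_1w_2w_3I+S_3\big(2I-1+2\rho-\tfrac12\rho^2S_1\big),\nonumber\\
C_i&=B_i-B_j-B_l-w_i\tilde I,\label{red}\\
\Delta^2\tilde I&=\textstyle\sum_iw_iB_i-4D+\tfrac12\rho^3S_3 .\nonumber
\end{align}
For every open channel, Eqs.~(\ref{ratio}) and (\ref{red}) give the full amplitude in terms of the masses and the single overlap $I$.

At threshold even $I$ is fixed. There $\Delta=0$ and $w_1w_2w_3=m_i^2w_i^2=S_3$, so $\sum_iw_iB_i=4S_1I-3D$. The second and fourth lines of Eq.~(\ref{red}) become
\begin{equation}
10I=1-2\rho+\tfrac12\rho^2S_1,\qquad7D-\rho^3S_3=4S_1I-\tfrac12\rho^3S_3 .
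\label{thr}
\end{equation}

A threshold is in fact reached within this family of models. At $\rho=0$ the roots are zeros of $J_1$, and $x_2/x_1=1.83$. At $\rho=\frac12$ they are zeros of $J_0$, and $x_2/x_1=2.30$. By continuity there is a largest $\rho_*\in(0,\frac12)$ with $x_2=2x_1$, and $G^{(2)}\to G^{(1)}G^{(1)}$ is open just above it. At $\rho_*$ we have $S_1=6x_1^2$ and $S_3=4x_1^6$, so
\begin{equation}
7D-\rho^3S_3=\tfrac25x_1^2\Big[6(1-2\rho_*)+\rho_*^2x_1^2\,(18-5\rho_*x_1^2)\Big].
\label{pos}
\end{equation}
By Eq.~(\ref{norm}), $d(\rho x_1^2)/d\rho$ has the sign of $1-4\rho+\rho^2x_1^2=2\langle u^2\rangle_3>0$. Hence $\rho_*x_1^2$ is below its value at $\rho=\frac12$, which is $2.405^2/2<18/5$. The right side of Eq.~(\ref{pos}) is therefore strictly positive. For every $\xi\ne0$, this width obeys Eq.~(\ref{swave}) and vanishes linearly in $q$ as $\rho$ decreases to $\rho_*$. Thus the $q^5$ law does not extend to four-derivative gravity.

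We now turn to $\dcy$, first with $\rho=0$. Here $m_1^2=m_2^2=x_1^2=14.681971$ and $m_3^2=x_3^2=103.499454$, while Eq.~(\ref{norm}) gives $gM_5^{-3/2}=2I/\lpi$. The integral $I$ can be summed by hand. With $\zeta=1-z^2$, the multiplication theorem and Sonine's integral read
\begin{align}
J_\nu(xz)&=z^\nu\sum_{\ell\ge0}\frac{(x\zeta/2)^\ell}{\ell!}J_{\nu+\ell}(x),\nonumber\\
\int_0^1dz\,z^{\nu+1}\zeta^\ell J_\nu(xz)&=\frac{2^\ell\ell!}{x^{\ell+1}}J_{\nu+\ell+1}(x).
\label{son}
\end{align}
Writing $[J_2(x_1z)/J_2(x_1)]^2=\sum_\ell c_\ell\zeta^\ell$, we obtain
\begin{equation}
2I=\sum_{\ell\ge0}c_\ell\,\ell!\,\Big(\frac2{x_3}\Big)^{\ell+1}\frac{J_{\ell+3}(x_3)}{J_2(x_3)} .
\end{equation}
All the Bessel ratios follow from $J_1(x_n)=0$ and the three-term recurrence. In units of $10^{-7}$, the terms with $\ell=0,\ldots,12$ are
\begin{gather*}
772951,\ -593715,\ 101598,\ 63498,\ -80055,\ 64323,\ 102737,\\
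52721,\ 15980,\ 3368,\ 534,\ 67,\ 7 .
\end{gather*}
The later terms fall factorially and add less than one unit. Thus $2I=0.0504014$, and Eq.~(\ref{red}) gives
\begin{equation}
D=-0.5062,\qquad\tilde I=0.057513,\qquad C_1=C_2=1.6369,\qquad C_3=-0.5035 .
\end{equation}
Summing the separate series for $D$ and $\tilde I$ that follow from Eq.~(\ref{son}) gives the same values, which checks the reduction.

We therefore have $b_1=b_2=64.96\,\xi g$, $b_3=-19.98\,\xi g$ and $s=-140.6\,\xi g$. By Eqs.~(\ref{hel}) and (\ref{width}), each helicity channel has a width $\Gamma_0\,f\,(1+\kappa\xi)^2$, where $\Gamma_0=1.641\times10^{-4}\,m_3^3/\lpi^2$ and $f,\kappa$ are listed in Table~\ref{tab}.

\begin{table}[htbp]
\centering
\begin{tabular}{cccr}
\hline
Parent & Daughters & $f$ & $\kappa$\\
\hline
0 & 0, 0 & 0.2205 & $-26.80$\\
0 & 1, 1 & 0.0819 & $13.22$\\
0 & 2, 2 & 0.00126 & $234.7$\\
1 & 0, 1 & 0.4498 & $-12.22$\\
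1 & 1, 2 & 0.02672 & $117.3$\\
2 & 0, 2 & 0.1256 & $86.38$\\
2 & 1, 1 & 0.0942 & $-30.96$\\
\hline
\end{tabular}
\caption{Channels of $\dcy$ at $\rho=0$, labeled by the absolute spin projections on the decay axis. Here $f$ is the fraction of the Einstein width, and $\kappa\xi$ is the relative GB correction to the amplitude.}
\label{tab}
\end{table}

Neglecting SM masses, each real scalar, Weyl fermion and gauge boson on the wall contributes $1$, $3$ and $12$ times $m_3^3/(960\pi\lpi^2)$ to the width \cite{HLZ}. With 4, 45 and 12 such fields, $\Gamma_{SM}=283\,m_3^3/(960\pi\lpi^2)$. We arrive at
\begin{equation}
\boxed{\ {\cal R}\equiv\frac{\Gamma(\dcy)}{\Gamma_{SM}}=1.75\times10^{-3}\,\big(1+2.08\,\xi+1705\,\xi^2\big).\ }
\label{main}
\end{equation}
At tree level there are no higher powers of $\xi$. The prefactor already follows from the Einstein width of Ref.~\cite{dGV}; the dependence on $\xi$ is new. We have not computed the radion channels. They do not affect ${\cal R}$, and the branching fraction is at most ${\cal R}/(1+{\cal R})$.

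The derivative expansion requires $|\xi|x_3^2\lesssim1$, and in this range ${\cal R}$ lies between $0.17\%$ and $0.21\%$. The $15\%$ of Ref.~\cite{DR} would need $|\xi|\gtrsim0.24$. If Eq.~(\ref{S}) is regarded as a truncated effective action, six-derivative operators can compete with the $\xi^2$ terms.

The result extends simply to small $\rho$. Let $z_*=(1-2\rho)^{-1/2}$. Integrating Eq.~(\ref{norm}) gives $x_n(\rho)=x_n(0)/z_*+O(\rho^3)$, so to this accuracy the modes are those of a $\rho=0$ model with its wall at $z_*$. Moreover $\int_1^{z_*}dz\,z^{-3}=\rho$, and between $1$ and $z_*$ we have $u=1+O(\rho^2)$ and $v=O(\rho)$. The norms and all the couplings in Eq.~(\ref{gbs}) therefore agree in the two models up to $O(\rho^3)$. Only the SM coupling differs, by the factor $u(1)/u(z_*)=1-\frac12\rho^2x_n^2+O(\rho^3)$. Since ${\cal R}$ is invariant under a rescaling of $z$,
\begin{equation}
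{\cal R}(\xi,\rho)={\cal R}(\xi,0)\,(1+\rho^2x_3^2)+O(\rho^3),
\end{equation}
and the helicity fractions are independent of $\rho$ through second order. In particular, a GB term with no brane term has $\rho=-4\xi$, and the bracket in Eq.~(\ref{main}) becomes $1+2.08\,\xi+3361\,\xi^2+O(\xi^3)$.

The linear term in Eq.~(\ref{main}) is $2\xi\sum f\kappa$. It is small because the entries of Table~\ref{tab} nearly cancel, so it is better to resolve the helicities. Summed over daughters, the widths for parent projection $0$, $1$ and $2$ are, in units of $\Gamma_0$ and to first order,
\begin{equation}
W_0=0.304-9.06\,\xi,\qquad W_1=0.477-4.72\,\xi,\qquad W_2=0.220+15.87\,\xi .
\end{equation}
In $e^+e^-$ annihilation the parent has spin projection $\pm1$ on the beam. With $c$ the cosine of the angle between the beam and the decay axis, the spin-2 rotation matrices give
\begin{equation}
\frac{d\Gamma}{dc}=\frac{5\Gamma_0}{8}\Big[6W_0\,c^2(1-c^2)+W_1(1-3c^2+4c^4)+W_2(1-c^4)\Big].
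\end{equation}
The mean of $c^2$ is then
\begin{equation}
\overline{c^2}=\frac{9W_0+8W_1+5W_2}{21\,(W_0+W_1+W_2)}=0.364-2.66\,\xi+O(\xi^2),
\end{equation}
and its standard deviation per event is $0.30$. A sample with $10^7$ SM decays of $G^{(3)}$ contains $1.75\times10^4$ decays to $G^{(1)}G^{(1)}$. This one moment then determines $\xi$, with its sign, to about $9\times10^{-4}$. The error is statistical only, for narrow daughters and full acceptance.

\section{Conclusion}

We have extended the two-derivative formula for decays among KK gravitons to Einstein-Gauss-Bonnet gravity, allowing for bulk scalars and brane curvature terms. In any warped background with flat slices, the tree amplitude is Eq.~(\ref{A}) and the width is Eq.~(\ref{width}). The GB term allows emission of the massless graviton and generates an S-wave. We exhibited a threshold at which the S-wave replaces the $q^5$ law by a linear one.

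In the RS model the new couplings require no integral beyond the Einstein overlap. For the standard spectrum, $\dcy$ occurs at about $0.2\%$ of the SM rate wherever the derivative expansion holds. The total rate has only a weak linear dependence on the GB coefficient, whereas the individual helicity amplitudes have slopes between 12 and 235 in magnitude. The KK masses and SM couplings determine $\rho$, and the angular distribution of this decay determines $\xi$. Together they separate the bulk GB term from curvature localized on the wall.

\begin{thebibliography}{99}
\bibitem{rs} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 3370 (1999).
\bibitem{DHR} H. Davoudiasl, J.L. Hewett and T.G. Rizzo, Phys. Rev. Lett. {\bf 84}, 2080 (2000).
\bibitem{DR} H. Davoudiasl and T.G. Rizzo, ``Bulk Physics at a Graviton Factory,'' hep-ph/0104199.
\bibitem{dGV} A. de Giorgi and S. Vogl, JHEP {\bf 11}, 036 (2021), arXiv:2105.06794.
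\bibitem{LRR} V.S.H. Lee, L. Randall and M. Riojas, ``A Universal Kaluza-Klein Graviton Cascade Rate,'' arXiv:2609.36234.
\bibitem{L} K. Langhoff, ``Near Threshold Kaluza-Klein Graviton Decays and the Dark Dimension,'' arXiv:2610.01825.
\bibitem{cusp} ``The Core-Cusp Problem and the Cascading Dark Matter Tower,'' arXiv:2612.39898.
\bibitem{R} T.G. Rizzo, ``Warped Phenomenology of Higher-Derivative Gravity,'' hep-ph/0412087.
\bibitem{bkt} H. Davoudiasl, J.L. Hewett and T.G. Rizzo, JHEP {\bf 08}, 034 (2003).
\bibitem{M} R.C. Myers, Phys. Rev. {\bf D36}, 392 (1987).
\bibitem{TZ} C. Teitelboim and J. Zanelli, Class. Quant. Grav. {\bf 4}, L125 (1987); P. Guilleminot, F.-L. Juli\'e, N. Merino and R. Olea, arXiv:2011.01296.
\bibitem{Mal} J. Maldacena, JHEP {\bf 05}, 013 (2003).
\bibitem{H} S. Folkerts, A. Pritzel and N. Wintergerst, arXiv:1107.3157; K. Hinterbichler, arXiv:1305.7227.
\bibitem{dRMT} C. de Rham, A. Matas and A.J. Tolley, arXiv:1311.6485.
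\bibitem{KKL} J.E. Kim, B. Kyae and H.M. Lee, hep-th/0004005.
\bibitem{CD} C. Charmousis and J.-F. Dufaux, hep-th/0311267.
\bibitem{BMS} A. Bzowski, P. McFadden and K. Skenderis, arXiv:1511.02357.
\bibitem{HLZ} T. Han, J.D. Lykken and R.-J. Zhang, Phys. Rev. {\bf D59}, 105006 (1999).
\end{thebibliography}

\end{document}
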